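\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\title{Non-resonance and controllability of translation-invariant spin lattices in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy levels of translation-invariant, finite-range Hamiltonians for qubits on the periodic lattice $(\mathbb{Z}/L\mathbb{Z})^D$, $D\geq 2$. The obstacles are the small number of coupling constants, which does not grow with $L$, and the large degeneracies of the solvable members of the family. We deal with them by perturbing a system of decoupled free-fermion rows and following the factors of the characteristic polynomial.

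We show that, for any range $r\geq 25D+60$, almost every interaction and all large $L$, the only rational relations between the levels are relations between the traces of the momentum sectors. In particular the spectrum is simple, the gaps are non-degenerate, and there are no resonances up to an order exponential in the volume. Moreover, one generic global control generates the special unitary algebra of every momentum sector.
\end{abstract}
\textbf{Keywords:} quantum spin systems, no-resonance condition, analytic perturbation theory, Galois groups, equilibration, quantum control

\section{Introduction}
Accidental linear relations between energy levels matter both in statistical mechanics and in control theory. The standard equilibration bounds \cite{reimann,short} assume that no two spectral gaps coincide, and the same assumption enters the simplest controllability tests \cite{altafini}. In this paper we verify it, together with its higher-order versions, for a generic homogeneous lattice system. We place a qubit at each site of $\Lambda=(\mathbb{Z}/L\mathbb{Z})^D$ and consider
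\begin{equation}\label{eq:H}
H=\sum_{v\in\Lambda}T_v\,h\,T_v^{-1},
\end{equation}
where $T_v$ is the translation by $v$, and $h$ is a Hermitian operator on the qubits of the cube $\{0,\dots,r\}^D$, with $r<L$. The Hilbert space splits into the joint eigenspaces $\cH_\bk$ of the translations, called momentum sectors. We denote by $\lambda_{\bk,j}$ the eigenvalues of $H$ on $\cH_\bk$, repeated according to multiplicity.

The \emph{$q$-th no-resonance condition} asks that two different multisets of $q$ levels never have the same sum (see, e.g., \cite{riddell}). For $q=1$ it says that the spectrum is simple, and for $q=2$ that the gaps are non-degenerate.

When the couplings may vary independently from site to site, these conditions hold generically for every $q$ \cite{lee}. Translation invariance removes that freedom, since a fixed number of parameters must then separate $2^{L^D}$ levels. Keating, Linden and Wells \cite{klw} proved generic simplicity for rings of qubits of odd prime length, and non-degeneracy of the gaps on rings was observed numerically in \cite{mueller}. Huang and Harrow \cite[Conjectures 1 and 2]{huang} conjectured that both properties hold for almost every translation-invariant local Hamiltonian. They use chains for notational convenience, but their applications to transport and scrambling concern all dimensions. Non-degeneracy of the gaps is also the spectral hypothesis in the thermalization theorem of Pilatowsky-Cameo and Choi \cite{pilatowsky} for periodic qubit lattices. We know of no earlier proof of either property on the tori $\Lambda$ with $D\geq2$.

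Our starting point is the method used by Pozzoli \cite{pozzoli} for the asymmetric top. There, a Hamiltonian with unknown spectrum is viewed as an analytic deformation of a solvable and more degenerate one. Countably many non-resonance conditions are transferred to almost every value of the parameters, and a second solvable limit, with another symmetry axis, covers the cases missed by the first. Here the solvable limit is a stack of decoupled free-fermion rows, and the choice of axis is the direction of the rows.

The new difficulty is that the conditions we want fail badly in this limit: identical rows can be permuted, and we cannot diagonalize the resulting degenerate blocks. We therefore transfer a different property. We show that every factor of the characteristic polynomial, even if it starts from a degenerate level, must also contain a prescribed non-degenerate one. The link between levels is provided by avoided crossings, whose relevance for rational independence was shown in \cite{bgrs}.

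Our main result is the following.
\begin{theorem}\label{thm:main}
Let $D\geq2$ and $r\geq 25D+60$. There is $L_0$ such that, for Lebesgue almost every $h$ and every $L\geq L_0$, the Hamiltonian \eqref{eq:H} has the following properties:
\begin{itemize}
\item[(i)] If $\sum_{\bk,j}\xi_{\bk,j}\lambda_{\bk,j}=0$ with $\xi_{\bk,j}\in\mathbb{Q}$, then $\xi_{\bk,j}$ does not depend on $j$.
\item[(ii)] The $q$-th no-resonance condition holds for every $q<2^{L^D}/(2L^D)$. In particular, the spectrum is simple and the gaps are non-degenerate.
\item[(iii)] For almost every second Hamiltonian $H'$ of the form \eqref{eq:H}, the Lie algebra generated by $\ii H$ and $\ii H'$ contains $\bigoplus_\bk\mathfrak{su}(\cH_\bk)$.
\end{itemize}
\end{theorem}
By (ii), the spectral hypotheses of \cite{huang,pilatowsky,reimann,short} hold for almost every such interaction, for all large sizes at once. Statement (iii) concerns the system $\ii\dot\psi=(H+u(t)H')\psi$, driven by a single spatially uniform control; Lie algebras of translation-invariant chains were studied in \cite{zimboras}. The lower bound on $r$ is independent of $L$ and is not optimized. Our argument does not cover shorter ranges, in particular nearest-neighbour interactions, nor higher spins.

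\medskip
The paper is organized as follows. Section \ref{sec:factors} contains two lemmas on factors of characteristic polynomials. In Section \ref{sec:row} we prove an auxiliary result on a single row. In Section \ref{sec:torus} we couple the rows and reduce the problem to a combinatorial one. We solve the latter in Proposition \ref{prop:aperiodic}, and deduce Theorem \ref{thm:galois}, which implies Theorem \ref{thm:main}.

\section{Factors of Hermitian families}\label{sec:factors}
\subsection{Localization at an eigenvalue}
Let $A(z)$ be a Hermitian matrix depending affinely on $z\in\mathbb{R}^n$. A \emph{factor} of this family is a polynomial $F\in\mathbb{C}[\lambda,z]$, monic in $\lambda$, that divides $\det(\lambda-A(z))$. There are finitely many factors. We recall that the Galois group over $\mathbb{C}(z)$ consists of the permutations of the roots given by analytic continuation along loops in $\mathbb{C}^n$, and that its orbits correspond to the irreducible factors. \emph{Generic} will mean outside a countable union of proper analytic subsets. For finite-dimensional perturbation theory we refer to \cite{kato}.

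The first lemma is the classical localization of hyperbolic polynomials \cite{abg}.
\begin{lemma}\label{lem:loc}
Let $E$ be an eigenvalue of $A(z_0)$ with eigenprojection $P$, and let $\alpha\geq0$ be its multiplicity as a root of $F(\cdot,z_0)$. Then $\lim_{s\to0}s^{-\alpha}F(E+s\lambda,z_0+s\zeta)$ exists. It is a nonzero multiple of a factor $F^{\rm loc}(\lambda,\zeta)$, of degree $\alpha$, of the family $P(A(z_0+\zeta)-A(z_0))P$ on ${\rm ran}\,P$. If $F_1F_2$ is a factor, then $(F_1F_2)^{\rm loc}=F_1^{\rm loc}F_2^{\rm loc}$.
\end{lemma}
\begin{proof}
For real $\zeta$, exactly $\alpha$ roots of $F(\cdot,z_0+s\zeta)$ tend to $E$. Being eigenvalues of a Hermitian matrix, they equal $E+O(s)$. Hence the Taylor expansion of $F$ at $(E,z_0)$ starts in degree $\alpha$, and it contains the monomial $(\lambda-E)^\alpha$. Lowest-order terms are multiplicative. By first-order perturbation theory, the full determinant localizes to the characteristic polynomial of the compressed family.
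\end{proof}

\subsection{A pole criterion}
Let $A(\theta)$ be diagonal, with real entries affine in $\theta$, and let $V$ be Hermitian. If $F$ is a factor of $A(\theta)+tV$, then $F(\lambda,\theta,0)=\prod_E(\lambda-E(\theta))^{\alpha(E)}$, where $E$ runs over the distinct diagonal entries. We say that $F$ \emph{contains} $E$ if $\alpha(E)>0$. For generic $\theta$ and small $t$, let $\sigma_E(\theta,t)$ be the sum of the $\alpha(E)$ roots of $F$ near $E(\theta)$.
\begin{lemma}\label{lem:pole}
The Taylor coefficients of $\sigma_E$ in $t$ are rational functions of $\theta$. Their poles lie on hyperplanes $\{E=E'\}$, where $E'\neq E$ is contained in $F$.
\end{lemma}
\begin{proof}
We have $\sigma_E=\frac{1}{2\pi\ii}\oint\lambda\,\partial_\lambda F/F\,d\lambda$ along a small circle around $E(\theta)$. Each Taylor coefficient is thus the residue at $\lambda=E$ of a polynomial divided by a power of $F(\lambda,\theta,0)$.
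\end{proof}

\section{The spectrum of a single row}\label{sec:row}
From now on we set
\[
\ell=D+2,\qquad p=3\ell,\qquad \rho=6\ell+2,
\]
and we assume that $L$ is large in terms of $D$.

\subsection{The free-fermion limit}
A row is a ring of $L$ qubits. Let $\sigma_y^\pm$ be the raising and lowering operators, $n_y=\sigma_y^+\sigma_y^-$ and $\cN=\sum_yn_y$. We use the Jordan--Wigner transformation \cite{lsm}. Let
\[
K^\pm=\{k\in\mathbb{R}/2\pi\mathbb{Z}\mid e^{\ii kL}=\mp1\},\qquad
f_k^*=L^{-1/2}\sum_{y=1}^Le^{\ii ky}\prod_{y'<y}(1-2n_{y'})\,\sigma_y^+ .
\]
A \emph{configuration} $S$ is a subset of $K^+$ of even size or a subset of $K^-$ of odd size. We call $K^\pm$ its \emph{class}, and we take the complement $S^c$ inside the class. Its \emph{momentum} is $\kappa(S)=\sum_{k\in S}k\in\frac{2\pi}{L}\mathbb{Z}/2\pi\mathbb{Z}$. The vectors $\psi_S=\prod_{k\in S}f_k^*|0\rangle$ form an orthonormal basis. They are eigenvectors of $\cN$ and of the shift, with eigenvalues $|S|$ and $e^{-\ii\kappa(S)}$.

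For a real trigonometric polynomial $\eta$ of degree at most $\rho$, put $\eta(S)=\sum_{k\in S}\eta(k)$ and define $H_\eta\psi_S=\eta(S)\psi_S$. The operator $H_\eta$ is translation invariant and local: it is a combination of the $n_y$, of the strings $\sigma_y^+\prod_{y<y'<y+j}(1-2n_{y'})\sigma^-_{y+j}$ with $1\leq j\leq\rho$, and of their adjoints. We also set
\[
W_j=\sum_yn_yn_{y+1}\cdots n_{y+j-1},\qquad V=\sum_y(\sigma_y^++\sigma_y^-),
\]
\[
\cU=\Big\{H_\eta+\sum_{j=2}^{p+2}u_jW_j\Big\},\qquad \cR=\cU\oplus\mathbb{R}V .
\]
The elements of $\cU$ commute with $\cN$, and $\cN=H_1\in\cU$.

A \emph{$j$-transition} is a pair $Q=(I,O)$ of disjoint $j$-subsets of one class with the same sum. Its frequency is the linear form $\omega_Q(\eta)=\eta(I)-\eta(O)$. We shall use three elementary facts.
\begin{itemize}
\item[(F1)] A nonzero signed measure on the circle with at most $2\rho+1=12\ell+5$ atoms does not annihilate all $\eta$. This follows from the Vandermonde determinant.
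\item[(F2)] $W_j$ is a sum of momentum-conserving monomials with $j$ factors $f^*$ and $j$ factors $f$. The coefficient $w_Q$ of $\prod_Of_k^*\prod_If_k$ is $\pm L^{1-j}$ times a product of two Vandermonde determinants, so $w_Q\neq0$. Likewise $\langle\psi_S,W_j\psi_S\rangle>0$ if $|S|\geq j$. On states with fewer than $j$ particles, $W_j$ vanishes.
\item[(F3)] If $|R|=|S|+1$, then $\langle\psi_R,\sigma_y^+\psi_S\rangle\neq0$. Indeed, by translation we may take $y=1$. The matrix element is then a determinant of one-particle overlaps. Up to nonzero factors it is the Cauchy determinant with entries $(e^{\ii k'}-\zeta)^{-1}$, where $k'\in R$ and $\zeta\in\{0\}\cup e^{\ii S}$.
\end{itemize}

\subsection{Lifting the degeneracies}
Let $S$ be any subset of $K^\pm$ and $Q=(I,O)$ a $2$-transition. We put $\epsilon_Q(S)=1$ if $I\subset S$ and $O\subset S^c$, $\epsilon_Q(S)=-1$ if $O\subset S$ and $I\subset S^c$, and $\epsilon_Q(S)=0$ otherwise. We write $\epsilon(S)$ for the function $Q\mapsto\epsilon_Q(S)$. Notice that $\epsilon(S^c)=-\epsilon(S)$.
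\begin{lemma}\label{lem:add}
Let $S,S'$ be subsets of one class. If $2\leq|S|\leq L-2$, then $\epsilon(S)\neq0$. If $\epsilon(S)=\epsilon(S')\neq0$, then $|S\triangle S'|\leq20$.
\end{lemma}
\begin{proof}
Let $A=S^c$ have at least two elements, and let $S_0\subset S$ have at least $11$. We claim that some $Q=(I,O)$ with $\epsilon_Q(S)=1$ has $I\cap S_0\neq\emptyset$. Suppose not. Then
\[
a+b-k\in A\cup\{k\}\qquad\text{for all }k\in S_0\text{ and all distinct }a,b\in A .
\]
For fixed $a,b$ the equation $a+b-k=k$ has at most two solutions, so $|A|\geq9$. The function $d(s)=|(A+s)\setminus A|$ is even and subadditive, and $d(b-k)\leq2$ for $b\in A$, $k\in S_0$. Take distinct $k,k_1,k_2\in S_0$. Since $d(k_i-k)\leq4$, some $b\in A$ satisfies $b+k_i-k\in A$ for $i=1,2$. Then $A+(k-b)$ contains the three points $k,k_1,k_2\notin A$, a contradiction.

The first assertion follows by applying the claim to $S$ or to $S^c$. For the second, apply it with $S_0=S\setminus S'$, and then exchange $S$ and $S'$.
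\end{proof}

\begin{proposition}\label{prop:simple}
For $\eta$ in a suitable open ball and for small $u>0$, the operator $H_\eta+uW_2$ has simple spectrum in each momentum sector. Its eigenvalues can be labelled by the configurations so that the eigenvectors tend to the $\psi_S$ as $u\to0$, and
\begin{equation}\label{eq:exp}
\lambda_S=\eta(S)+uM_1(S)+u^2M_2(S)+O(u^3),\qquad M_2(S)=\sum_{Q:\,\epsilon_Q(S)=1}\frac{|w_Q|^2}{\omega_Q(\eta)} .
\end{equation}
\end{proposition}
\begin{proof}
By (F1), the hyperplanes $\omega_Q=0$ are distinct, apart from the reversal of $Q$. So $\epsilon(S)$ can be read from the residues of $M_2(S)$.

Let $S\neq S'$ have the same momentum, with $\eta(S)=\eta(S')$ for all $\eta$. They have the same size, which must lie between $2$ and $L-2$, and $|S\triangle S'|>20$ by (F1). By Lemma \ref{lem:add}, $M_2(S)$ and $M_2(S')$ are different functions. We choose the ball so that they differ on it, and so that all other free energies in a sector are distinct on it.

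Write $W_2=W^0+W^1$, where $W^0$ is diagonal and $W^1$ collects the $2$-transitions. Let $Y$ be the quartic operator obtained by dividing each monomial of $W^1$ by its frequency, with the sign such that $[H_\eta,Y]=W^1$. We conjugate by $e^{uY}$ (the Schrieffer--Wolff transformation \cite{bdl}). On an eigenspace of $H_\eta$ with projection $P$, the effective Hamiltonian is
\[
\eta(S)+uPW^0P+\tfrac12u^2P[Y,W^1]P+O(u^3).
\]
The commutator has degree at most six in the fermions, so it does not connect $\psi_S$ to $\psi_{S'}$ when $|S\triangle S'|>6$. The effective Hamiltonian is therefore diagonal up to $O(u^3)$, with the entries \eqref{eq:exp}. In a given sector these are separated by at least a constant times $u^2$, which proves the statement.
\end{proof}
We extend the $\lambda_S$ analytically to a neighbourhood in $\cR$ of these Hamiltonians.

\subsection{The Galois group of a row}
\begin{proposition}\label{prop:row}
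Every permutation of the $\lambda_S$ that preserves momenta is obtained by analytic continuation in the complexification of $\cR$.
\end{proposition}
\begin{proof}
Call \emph{extreme} the configurations of size $0$, $1$, $L-1$ or $L$. There are at most four of them with a given momentum. Every momentum is attained by configurations of each size from $1$ to $L-1$.

\emph{Step 1: isolated crossings.} Let $S,R$ be non-extreme, with $\kappa(S)=\kappa(R)$ and $|R|=|S|+1$. Suppose that $\kappa(S')=\kappa(R')$, that $n=|R'|-|S'|\geq1$, and that
\begin{equation}\label{eq:iso}
\lambda_{R'}-\lambda_{S'}=n(\lambda_R-\lambda_S)\qquad\text{for all }(\eta,u).
\end{equation}
We claim that $(S',R')=(S,R)$. The $u^2$ coefficient of the right-hand side has poles coming from both classes. So $S'$ and $R'$ are in different classes, and comparing residues gives $n=1$. There are two cases.

If $R'$ is in the class of $R$, then $\epsilon(R')=\epsilon(R)$ and $\epsilon(S')=\epsilon(S)$. By Lemma \ref{lem:add}, the measure $(1_{R'}-1_R)-(1_{S'}-1_S)$ has at most $40$ atoms. By \eqref{eq:iso} at $u=0$ it annihilates all $\eta$. Hence it vanishes, and $(S',R')=(S,R)$.

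Otherwise $\epsilon(R')=\epsilon(S^c)$ and $\epsilon(S')=\epsilon(R^c)$. Since $\eta(K^+)=\eta(K^-)$, the same argument gives $R'=S^c$ and $S'=R^c$. These sets are configurations only if $L$ is even. In that case their momenta differ by $\sum_{K^+}k-\sum_{K^-}k=\pi$, a contradiction.

\emph{Step 2: transpositions.} Take a generic $\hh=H_\eta+uW_2$ with $u$ small, and let $B_*=\lambda_S-\lambda_R$. By Step 1, the only coincidence of eigenvalues of $\hh+B_*\cN$ within a momentum sector is the one between $S$ and $R$. By (F3), the matrix element $\tau$ of $V$ between their eigenvectors is nonzero. For $\hh+B\cN+tV$, the squared difference of these two eigenvalues is analytic near $(B_*,0)$, with leading term $(B-B_*)^2+4|\tau|^2t^2$. For small $t\neq0$ it has simple zeros in the complex $B$-plane. A loop around one of them exchanges $\lambda_S$ and $\lambda_R$ and fixes all other eigenvalues. These transpositions connect all the non-extreme configurations of a given momentum.

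\emph{Step 3: extreme configurations.} Suppose that an orbit consists of extreme configurations only. We apply Lemma \ref{lem:pole} to the corresponding factor, restricted to $\hh+B\cN+tV$. Extreme eigenvalues are linear in $(\eta,u)$, so they cross each other at values of $B$ that are linear in $(\eta,u)$.

If $|S|=1$, the $t^2$ coefficient of $\lambda_S$ has a pole at its crossing with each $R$ of size $2$ and the same momentum. This value of $B$ is not linear in $(\eta,u)$, because $M_2(R)\neq0$. So the orbit contains no configuration of size $1$ and, in the same way, none of size $L-1$. The $t^2$ coefficients for the sizes $0$ and $L$ have poles at values of $B$ with $\partial_uB=0$ and $\partial_uB=-2$, respectively. The two corresponding levels can only cross each other at a value with $\partial_uB=-1$. This is again a contradiction.

The Galois group is therefore transitive on each sector. The graph formed by its transpositions is invariant, so in each sector its components have equal size. One component misses at most four vertices, hence it is the whole sector.
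\end{proof}

\section{Non-resonance on the torus}\label{sec:torus}
\subsection{Decoupled rows}
Write $\Lambda=\mathbb{Z}/L\mathbb{Z}\times\Lambda'$ and $M=|\Lambda'|=L^{D-1}$. The rows are indexed by $x\in\Lambda'$, and $|\cdot|$ denotes the graph distance to the origin in $\Lambda'$.

We need to study both single eigenvalues and pairs of eigenvalues. We fix a transcendental number $\beta>0$ and put $\beta_1=1$, $\beta_2=\beta$. By a \emph{factor} we now mean a factor of one of the following families, where $H$ runs over the Hamiltonians \eqref{eq:H}:
\begin{itemize}
\item $H$ on $\cH_\bk$ (\emph{one copy});
\item $H\otimes1+\beta\,1\otimes H$ on $\cH_\bk\otimes\cH_{\bk'}$ (\emph{two copies}).
\end{itemize}

Row configurations will be called \emph{letters}, and denoted by $a,b,c,d,z$. A \emph{content} $\bm$ is a multiset $\bm_i$ of $M$ letters for each copy $i$. When $H$ is the sum over all rows of the same $\hh\in\cR$, the eigenvalues are of the form
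\[
E_\bm(\hh)=\sum_i\beta_i\sum_{a\in\bm_i}\lambda_a(\hh).
\]
We say that $F$ \emph{carries} $\bm$ if $E_\bm$ is identically a root of $F$. Every nonconstant factor carries some content. By Proposition \ref{prop:row}, the set of contents carried by $F$ is invariant under all momentum-preserving permutations of the letters. This lets us work with convenient letters, which we now choose.

Let $j$ be bounded in terms of $D$, with $j\geq2$. The number of $j$-subsets of a class that have a prescribed sum and avoid a bounded set is at least a constant times $L^{j-1}$. The number of $j$-subsets sharing $\ell$ points with one of $O(L^D)$ given bounded sets is $O(L^{D+j-\ell})=O(L^{j-2})$. So we can choose greedily a \emph{pool} $\cP$ of letters such that:
\begin{itemize}
\item $\cP$ consists of $5M$ letters of size $p$ and $5M$ of size $p+1$ for each momentum;
\item two distinct letters of $\cP$ share fewer than $\ell$ points.
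\end{itemize}
By the invariance above, the letters of any carried content can be replaced injectively by pool letters of size $p$.

By (F1), distinct letters of size at most $p+1$ have distinct free energies for generic $\eta$. Their eigenvalues and eigenvectors are thus analytic in a neighbourhood of $H_\eta$ in $\cU$.
\begin{lemma}\label{lem:indep}
Let $\xi$ be a real function on the letters, supported on at most $4M+4$ of them, with $\sum\xi(a)=0$ and $\xi\geq0$ outside $\cP$. If $\sum\xi(a)\lambda_a$ vanishes identically on $\cU$, then $\xi=0$.
\end{lemma}
\begin{proof}
By (F2) and Proposition \ref{prop:simple}, the derivative $\partial\lambda_a/\partial u_{p+2}$ at $H_\eta+uW_2$, with $u$ small, is positive for $|a|\geq p+2$ and zero otherwise. So $\xi$ vanishes on all sizes $\geq p+2$, and the remaining identity extends to a neighbourhood of $H_\eta$.

Let $j=p+1$ and $|a|=j$. Choose a letter $a'$ of the same size and momentum, disjoint from $a$ and outside the support of $\xi$. This is possible since $L^{j-1}\gg M$. Let $Q=(a,a')$. By (F1), the $u_j^2$ coefficient of the identity has residue $|w_Q|^2(\xi(a)-\xi(a'))$ along $\omega_Q=0$. Hence $\xi(a)=0$. We then repeat the argument with $j=p$. What is left of $\xi$ is nonnegative and has sum zero.
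\end{proof}

\subsection{A classical limit}
We choose couplings between the rows whose exchange terms are negligible, and whose diagonal terms record which letters are neighbours. For two further polynomials $\eta_1,\eta_2$, let
\[
X_y=[H_{\eta_1},[H_{\eta_1},n_y\cdots n_{y+\ell-1}]],
\]
and define $X'_y$ in the same way from $\eta_2$. These are Hermitian $\ell$-body operators, supported on intervals of length at most $4\rho+\ell=25D+58$. For $e\in\Lambda'$ with $0<|e|\leq3$ we put
\[
G_e=\sum_{x,y}X_{y,x}X'_{y,x+e},\qquad G_*=\sum_{0<|e|\leq3}\ \sum_{x,y}n_{y,x}n_{y,x+e},
\]
and for $|e|=1$ we put $V_e=\sum_{x,y}(\sigma^+_{y,x}\sigma^+_{y,x+e}+{\rm h.c.})$. All these operators are of the form \eqref{eq:H}.

For $a\in\cP$, let $\psi_a(u)$ be the eigenvector of $H_\eta+uW_\ell$ that continues $\psi_a$. Since $X_y$ has zero diagonal in the basis $\psi_S$, we have
\begin{equation}\label{eq:phi}
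\langle\psi_a(u),X_y\psi_a(u)\rangle=\frac{2u}{L}\varphi_a+O(u^2),\qquad
\varphi_a=\sum_{S\neq a,\ |S|=|a|}\frac{(\eta_1(a)-\eta_1(S))^2\,|\langle\psi_S,W_\ell\psi_a\rangle|^2}{\eta(a)-\eta(S)} .
\end{equation}
We define $\varphi'_a$ in the same way from $\eta_2$. Distinct pool letters of the same size differ by more than $2\ell$ particles, whereas $W_\ell$ and $X_y$ each move at most $\ell$. Hence
\begin{equation}\label{eq:exch}
\langle\psi_b(u),X_y\psi_a(u)\rangle=O(u^2)\qquad\text{for distinct }a,b\in\cP,
\end{equation}
and the same holds for $X'_y$ and $n_y$.
\begin{lemma}\label{lem:hartree}
For generic $(\eta,\eta_1,\eta_2)$, the numbers $\varphi_a\varphi'_b$, $(a,b)\in\cP^2$, are linearly independent over $\mathbb{Q}(\beta)$.
\end{lemma}
\begin{proof}
It is enough to prove their linear independence as functions. Suppose that $\sum\xi_{ab}\varphi_a\varphi'_b=0$, and fix $a,b$, possibly equal. Choose $\ell$-transitions $Q=(I,O)$ and $Q'=(I',O')$ such that
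\begin{itemize}
\item $I\subset a$, $O\subset a^c$, $I'\subset b$, $O'\subset b^c$, and the four sets are pairwise disjoint;
\item neither $O$ nor $O'$ is contained in a pool letter.
\end{itemize}
This is possible because $L^{\ell-1}\gg|\cP|$. Among pool letters, only $a$ gives a pole along $\omega_Q=0$, and only $b$ along $\omega_{Q'}=0$. By (F1), no other pole hyperplane contains the intersection of these two. The double residue along this intersection gives
\[
\xi_{ab}\,\omega_Q(\eta_1)^2\omega_{Q'}(\eta_2)^2+\xi_{ba}\,\omega_{Q'}(\eta_1)^2\omega_Q(\eta_2)^2=0
\]
for all $\eta_1,\eta_2$. As $\omega_Q$ and $\omega_{Q'}$ are independent, $\xi_{ab}=0$.
\end{proof}
We fix such a triple, with $\eta$ generic in the ball of Proposition \ref{prop:simple}.

A \emph{word} $w$ is a map $w_i:\Lambda'\to\cP$ for each copy $i$. Its \emph{statistic} $s=(s_i)$ is the collection of the numbers
\[
N^e_{ab}(w_i)=\#\{x\mid w_i(x)=a,\ w_i(x+e)=b\},\qquad 0<|e|\leq3 .
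\]
The statistic determines the content. We define a linear form in $(\theta,B)=((\theta_e),\theta_*,B)$ by
\begin{equation}\label{eq:classical}
\mathcal{E}_w=\sum_i\beta_i\Big(\sum_{e,a,b}N^e_{ab}(w_i)\big(\theta_e\varphi_a\varphi'_b+\theta_*|a||b|\big)+B\sum_x|w_i(x)|\Big).
\end{equation}
It depends linearly on the statistic. By Lemma \ref{lem:hartree} it also determines the statistic, already at $B=0$.
\begin{definition}
A \emph{move} is a replacement rule of one of two types, with letters in $\cP$:
\begin{itemize}
\item[(I)] $a\to c$ at one site, where $a$ and $c$ have the same momentum and different sizes;
\item[(II)] $(a,b)\to(z,d)$ at two sites $x,x+e$, for a fixed $e$ with $|e|=1$. Here the four letters are distinct, $|a|=|b|=p$, $|z|=|d|=p+1$, and $\kappa(a)+\kappa(b)=\kappa(z)+\kappa(d)$. Both orders of the letters are allowed, before and after the replacement.
\end{itemize}
The move is \emph{fresh} for a word if $c$, respectively $d$, occurs in no copy. The \emph{ladder} of a content is the set of contents obtained by applying the move or its inverse any number of times in each copy.
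\end{definition}
A word is \emph{injective} if all its letters, in all copies together, are distinct.
\begin{proposition}\label{prop:limit}
To each factor $F$ one can attach a set of statistics, said to be \emph{contained} in $F$, with the following properties:
\begin{itemize}
\item[(a)] $F$ carries a content with letters in $\cP$ if and only if it contains the statistic of some word with this content. In each copy, the momenta of the letters then add up to the component of the sector's momentum along the rows.
\item[(b)] Let $w$ be a word with these total momenta and with $M$ distinct letters in each copy. The full characteristic polynomial contains its statistic. If $F_1F_2$ is a factor, then $F_1$ and $F_2$ do not both contain it.
\item[(c)] Fix a move and a ladder. On the span of the words of the ladder, let $A={\rm diag}(\mathcal{E}_w)$. There is a Hermitian matrix $\mathsf V$ that applies the move and its inverse at every possible position, with nonzero amplitudes independent of the position and weighted by $\beta_i$ in copy $i$. There is also a factor $F^\flat$ of $A+t\mathsf V$ that contains $\mathcal{E}_w$ if and only if $F$ contains the statistic of $w$.
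\end{itemize}
\end{proposition}
\begin{proof}
Let $\mathcal{B}\subset\cU$ be a small ball around $H_\eta$. For $\hh\in\mathcal{B}$, we identify a word with the corresponding tensor product of row eigenvectors. For a given move, let $B_*$ be the unique value for which the move conserves the energy of $\hh+B_*\cN$. We call $\hh$ \emph{regular} if, for every content $\bm$ in $\cP$ and every move:
\begin{itemize}
\item for decoupled rows $\hh$, the eigenspace of $E_\bm(\hh)$ is spanned by the words of content $\bm$;
\item for decoupled rows $\hh+B_*\cN$, the eigenspace containing these words is spanned by the words of the ladder of $\bm$;
\item $E_\bm(\hh)$ is not a root of any factor that does not carry $\bm$.
\end{itemize}
A failure of one of the first two conditions is a relation $\sum\xi(a)\lambda_a(\hh)=0$, with $\xi=\sum_i\beta_i(\bm'_i-\bm_i)-\nu\Delta$. Here $\bm'$ is another content, $\Delta$ is the change of content under the move, and $\nu$ is a constant, equal to zero for the first condition. We have $\xi\neq0$ because $\beta$ is irrational. The product of these expressions over all $\bm'$ is symmetric in the eigenvalues of the larger letters of each size and momentum. It is therefore analytic on $\mathcal{B}$, and it is nonzero by Lemma \ref{lem:indep}. The same lemma shows that the third condition does not fail identically. So regular points are dense, and we can choose regular $\hh_n=H_\eta+u_nW_\ell+O(u_n^4)$ with $u_n\to0$.

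We localize $F$, by Lemma \ref{lem:loc}, at the decoupled rows $\hh_n$ and the eigenvalue $E_\bm(\hh_n)$, in the directions
\begin{equation}\label{eq:directions}
\sum_e\theta_e\frac{L}{4u_n^2}G_e+\theta_*LG_* .
\end{equation}
The compression of each term of \eqref{eq:directions} either fixes a word or exchanges two of its letters. By \eqref{eq:phi} and \eqref{eq:exch}, the compressed family converges to ${\rm diag}(\mathcal{E}_w|_{B=0})$. The localized factors have bounded coefficients, so along a subsequence they converge to a factor of this diagonal family. We use one subsequence for all the finitely many localizations in this proof. We say that $F$ contains the statistic of $w$ if $\mathcal{E}_w|_{B=0}$ is a root of the limit.

Property (a) follows from regularity. If $w$ has $M$ distinct letters in each copy, the words with its statistic are its translates, taken separately in each copy. Their span meets the given sector in a line. So $\mathcal{E}_w|_{B=0}$ is a simple root of the limit of the full characteristic polynomial, and (b) follows by multiplicativity.

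For (c), we localize at the rows $\hh_n+B_*\cN$. To the directions \eqref{eq:directions} we add $B\sum_x\cN_x$, together with $t\sum_xV_x$ for type (I) or $tV_e$ for type (II). The last operator changes one or two rows. By regularity its compression applies the move or its inverse, and by (F3) the amplitudes have nonzero limits. Let $F^\flat$ be the limit of the localized factors.

At $t=0$ the family commutes with the weighted particle number $\sum_i\beta_i\sum_x\cN_x$, where the inner sum acts on copy $i$. The restriction of $F$ is therefore a product $\prod_\nu F_\nu(\lambda-\nu B,\theta)$ over the eigenvalues $\nu$ of this operator. Different contents of the ladder have different values of $\nu$. Hence $F^\flat|_{t=0}$ is the product, over the ladder, of the limits defined above, each shifted by $\nu B$. This proves (c).
\end{proof}

\subsection{Moves between levels}
Let $\delta$ be a change of statistic in one copy that alters the number of particles, and let $\mathcal{E}_\delta$ be the corresponding linear form. Suppose that $\mathcal{E}_{w'}-\mathcal{E}_w$ is a multiple of $\mathcal{E}_\delta$. The coefficient of $B$ shows that the ratio is $\sum_i\beta_in_i$ with $n_i\in\mathbb{Q}$. Then Lemma \ref{lem:hartree} gives
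\begin{equation}\label{eq:line}
s'_i=s_i+n_i\delta\qquad\text{for each copy }i .
\end{equation}

Let $\Gamma$ be a subgroup of $\Lambda'$. A $\Gamma$-periodic map $\Lambda'\to\cP$ is called \emph{$\Gamma$-rigid} if it comes with a $\Gamma$-invariant set of \emph{private} sites such that:
\begin{itemize}
\item the letter of a private site occupies exactly one coset of $\Gamma$;
\item of any two adjacent sites, at least one is private.
\end{itemize}
The private sites are connected by steps of length at most $2$, and the statistic gives the letters around each of them. So any map with the same statistic is a translate. A translate different from the map itself differs from it at every private site, hence at more than two sites.
\begin{lemma}\label{lem:move}
Let $F$ contain a statistic $s$, and fix a fresh move that can be applied to the words with statistic $s$. For type (II), assume that these words are rigid in each copy. Then there is a word $w$ with statistic $s$ with the following property. If one application of the move to $w$ changes the statistic by $\delta$, then $F$ contains $(s_i+n_i\delta)_i$ for some integers $n_i\geq0$, not all zero.
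\end{lemma}
\begin{proof}
Let $\mathcal{E}$ be the form attached to $s$, and let $P$ project on the words with statistic $s$. We have $P\mathsf VP=0$. So the $t^2$ coefficient of $\sigma_{\mathcal{E}}$, for the factor $F^\flat$, is a sum of $\alpha(\mathcal{E})\geq1$ eigenvalues of $P\mathsf V(\mathcal{E}-A)^{-1}\mathsf VP$.

This matrix is diagonal. Indeed, the first $\mathsf V$ must create the fresh letter and the second must remove it. This restores the word or, for type (II), exchanges two adjacent letters, and such an exchange changes the statistic of a rigid word. The diagonal entry at $w$ is
\[
-\sum\frac{\beta_i|\tau|^2}{\mathcal{E}_\delta},
\]
where the sum runs over the applications of the move to $w$, and $i$, $\tau$, $\delta$ denote the copy, the amplitude and the change of statistic.

The $t^2$ coefficient is rational, so it equals the sum of these entries over a fixed nonempty set of words. Let $w$ be one of them. All the forms $\mathcal{E}_\delta$ have the same coefficient of $B$, so no pole can cancel. Lemma \ref{lem:pole} and \eqref{eq:line} give the conclusion, since $n_i$ is the number of fresh letters in copy $i$.
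\end{proof}
We draw two consequences. The first is a form of colour refinement.
\begin{lemma}\label{lem:split}
Let $F$ contain a statistic in which the pair $(a,b)$ occurs $N>0$ times with displacement $e$, in all copies together. Then $F$ carries a content obtained by replacing $n\geq1$ occurrences of $a$ by a fresh letter. If $b\neq a$, then $n\leq N$. If $b=a$, then $a$ still occurs.
\end{lemma}
\begin{proof}
Use Lemma \ref{lem:move} for a move $a\to c$, applied at a site $x$ where the pair occurs. If $b\neq a$, the entry $N^e_{ab}$ of $\delta$ equals $-1$. If $b=a$, the entry $N^e_{ca}$ equals $1$.
\end{proof}
\begin{lemma}\label{lem:unison}
Let $F$ contain the statistic of a word $w$ that is rigid in each copy. Let $w_i$ be $\Gamma$-rigid, with $m=|\Gamma|$. Consider an application of a fresh move at private sites of $w_i$ whose letters occur in no other copy. Then one of the following holds:
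\begin{itemize}
\item $F$ contains the statistic of the word obtained by applying the move at all the $m$ translates of this position by $\Gamma$;
\item $F$ carries a content obtained by applying the move $n$ times in copy $i$, with $0<n<m$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:move}, $F$ contains a statistic in which $s_i$ is replaced by $s_i+n\delta$ with $1\leq n\leq m$, while the other copy is unchanged. Suppose that $n=m$. If a moved site were within distance $3$ of a nontrivial $\Gamma$-translate of a moved site, one application would destroy two pairs of a kind that occurs only $m$ times. This would force $n\leq m/2$. So the $m$ applications do not interact, and together they change the statistic by $m\delta$.
\end{proof}

\subsection{Breaking periodicity}
Lemma \ref{lem:split} gives no progress on a periodic word, all of whose periods might change together. To exclude this we use a process that is longer than one period.

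With one copy, every content is called \emph{admissible}. With two copies, a content is admissible if the first copy has $M$ distinct letters and none of them occurs in the second.
\begin{proposition}\label{prop:aperiodic}
A factor that carries an admissible content contains the statistic of an injective word.
\end{proposition}
\begin{proof}
Only the last copy will be modified, and always with letters absent from the other copy. We omit the other copy from the notation. Let $m$ be the smallest multiplicity of a letter in the last copy, over all admissible contents carried by $F$.

\emph{Step 1: a periodic word.} Among the contents attaining $m$, take one with the largest number of distinct letters. We may assume that its letters are pool letters of size $p$. Let $w$ be a word with this content whose statistic is contained in $F$.

By Lemma \ref{lem:split} and maximality, each letter of $w$ determines its neighbour at every displacement $e$ with $0<|e|\leq3$, and this neighbour is a different letter. It follows that $w(x)=w(x')$ if and only if $x-x'$ lies in the group $\Gamma$ of periods of $w$. Thus $|\Gamma|=m$, the word is $\Gamma$-rigid with all sites private, and the nonzero elements of $\Gamma$ have length at least $4$. If $m=1$ we are done. We assume $m\geq2$ and look for a contradiction. The second alternative of Lemma \ref{lem:unison} is excluded by the definition of $m$.

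\emph{Step 2: merging letters along a period.} Let $v\in\Gamma\setminus\{0\}$ have minimal length $g\geq4$, and let $0=x_0,x_1,\dots,x_g=v$ be a geodesic. The points $x_0,\dots,x_{g-1}$ lie in distinct cosets of $\Gamma$. Choose $J\subset\{0,\dots,g-2\}$ containing $0$, such that consecutive elements of $J\cup\{g\}$ differ by $2$ or $3$. Then $|J|\geq2$. Put
\[
Y=\Gamma+\{x_j\mid j\in J\}.
\]
No two points of $Y$ are adjacent. Indeed, if $x_i+\gamma$ is adjacent to $x_j$ with $i,j\in J$, then $|\gamma|\leq|i-j|+1<g$. So $\gamma=0$ and $|i-j|=1$, which is impossible.

Fix an unused letter $z$ of size $p+1$ and momentum zero. For each $j\in J$ in turn, we apply Lemma \ref{lem:unison} to a move of type (II) at $(x_j,x_{j+1})$. It places $z$ on the coset of $x_j$ and a fresh letter on the coset of $x_{j+1}$. We then replace each remaining letter of size $p$ by a fresh one of size $p+1$, using moves of type (I). Throughout, the sites outside $Y$ and the sites not yet modified are private, so the word stays $\Gamma$-rigid.

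We obtain a word, again called $w$, whose statistic $s$ is contained in $F$. It equals $z$ exactly on $Y$, and all its letters have size $p+1$.

\emph{Step 3: a pole of high order.} Consider a fresh move $z\to c$ of type (I). The matrix $A+t\mathsf V$ of Proposition \ref{prop:limit}(c) preserves the positions of all letters other than $z$ and $c$. The block of $w$ has a basis indexed by the subsets $I\subset Y$ on which $z$ is replaced by $c$. Let $\delta_I$ be the corresponding change of statistic and $\mathcal{E}_I=\mathcal{E}_{\delta_I}$. The translates of $w$ lie in equivalent blocks. Hence, up to the weight of the copy, $\sigma_{\mathcal{E}_w}-\alpha(\mathcal{E}_w)\mathcal{E}_w$ is $\alpha(\mathcal{E}_w)$ times the small solution $\mu(t)$ of
\begin{equation}\label{eq:walks}
\mu=\sum_{k\geq2}\ \sum_{\emptyset,I_1,\dots,I_{k-1},\emptyset}\frac{(t|\tau|)^k}{(\mu-\mathcal{E}_{I_1})\cdots(\mu-\mathcal{E}_{I_{k-1}})} .
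\end{equation}
The inner sum runs over walks through nonempty sets that add or remove one site at each step.

Let $C=\{x_j\mid j\in J\cup\{g\}\}$. For $j\in J$, let $e_j=x_{j+1}-x_j$ and $b_j=w(x_{j+1})$. The set $C$ meets the coset of $x_0$ twice and the coset of each other $x_j$, $j\in J$, once. Fix $j\in J\setminus\{0\}$. Since the letters $b_0$ and $b_j$ are private,
\begin{equation}\label{eq:entries}
\text{the entry }N^{e_0}_{zb_0}\text{ of }\delta_C\text{ equals }-2,\qquad\text{the entry }N^{e_j}_{cb_j}\text{ of }\delta_C\text{ equals }1 .
\end{equation}
In particular, if $I\neq\emptyset$ and $\mathcal{E}_I$ is proportional to $\mathcal{E}_C$, then by \eqref{eq:line} $\delta_I$ is a positive integer multiple of $\delta_C$, and $|I|\geq|C|$.

It follows from \eqref{eq:walks} that the coefficients of $\mu$ of order less than $2|C|$ have no pole along $\mathcal{E}_C=0$. At order $2|C|$, the only singular terms come from walks that go monotonically up to a set $I$ with $\delta_I=\delta_C$ and monotonically back. The polar part is
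\[
-\frac{|\tau|^{2|C|}}{\mathcal{E}_C}\sum_{I:\,\delta_I=\delta_C}\gamma_I^2,\qquad
\gamma_I=\sum_{\text{orderings of }I}\ \prod_{I'}\frac1{\mathcal{E}_{I'}},
\]
where $I'$ runs over the nonempty proper initial segments of the ordering. The $\gamma_I$ are real, so it suffices to show that $\gamma_C$ does not vanish identically on $\mathcal{E}_C=0$.

Take $\theta_e=0$ and $\theta_*=-1$. All letters of $w$ have the same size, so $\mathcal{E}_I=B'|I|-2\,{\rm edges}(I)$. Here ${\rm edges}(I)$ counts the unordered pairs in $I$ at distance at most $3$, and $B'$ is a nonconstant affine function of $B$. For this notion of edge, $C$ is a path. So $\mathcal{E}_C=0$ for $B'=2(|C|-1)/|C|$. At this point, every nonempty proper subset $I'$ of $C$ satisfies
\[
\mathcal{E}_{I'}\geq B'|I'|-2(|I'|-1)=2\big(1-|I'|/|C|\big)>0 .
\]
Therefore $\gamma_C>0$ there, and the pole is present.

\emph{Step 4: conclusion.} By Lemma \ref{lem:pole} and \eqref{eq:line}, $F$ contains $s+n\delta_C$ for some $n\neq0$. The pair $(z,b_0)$ with displacement $e_0$ occurs $m$ times in $w$, and $c$ does not occur. So \eqref{eq:entries} shows that $n$ is an integer with $1\leq n\leq m/2$, and that the pair $(c,b_j)$ with displacement $e_j$ occurs exactly $n$ times in the new statistic. Lemma \ref{lem:split} now gives an admissible carried content with a letter of multiplicity at most $n<m$. This contradicts the definition of $m$.
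\end{proof}

\subsection{Irreducibility and non-resonance}
Let $\chi_\bk$ be the characteristic polynomial of \eqref{eq:H} on $\cH_\bk$. Let ${\rm Gal}$ be the Galois group of $\prod_\bk\chi_\bk$ over the field of rational functions of $H$.
\begin{theorem}\label{thm:galois}
Let $D\geq2$, $r\geq25D+60$, and let $L$ be large. Then each $\chi_\bk$ is irreducible, and ${\rm Gal}$ is $2$-transitive on its roots. For $\bk\neq\bk'$, ${\rm Gal}$ is transitive on the pairs formed by a root of $\chi_\bk$ and a root of $\chi_{\bk'}$.
\end{theorem}
\begin{proof}
We first observe that a factor containing the statistic of one injective word contains those of all injective words with the same total momentum in each copy. Indeed, Lemma \ref{lem:unison} with $\Gamma=\{0\}$ allows any fresh move that keeps the word injective. Moves of type (II) along a spanning tree of $\Lambda'$, with moves of type (I) to reset the sizes, redistribute the momenta arbitrarily among the sites. Moves of type (I) then replace the letters by auxiliary ones, and these by the desired ones. The pool is large enough for this, since the current and the target word together use at most $4M$ letters.

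With one copy, Proposition \ref{prop:aperiodic} shows that every nonconstant factor of $\chi_\bk$ contains the statistic of one fixed injective word. By Proposition \ref{prop:limit}(b), $\chi_\bk$ is not a product of two such factors. So it is irreducible, and its roots are distinct.

Now fix $\bk$ and $\bk'$. If they differ, we take the rows in a direction in which their components differ. For an orbit $\mathcal{O}$ of ${\rm Gal}$ on pairs of roots of $\chi_\bk$ and $\chi_{\bk'}$, the polynomial
\[
F_\mathcal{O}=\prod_{(\lambda_1,\lambda_2)\in\mathcal{O}}(\lambda-\lambda_1-\beta\lambda_2)
\]
is a factor for two copies. The product of all the $F_\mathcal{O}$ is the full characteristic polynomial. Every root of $\chi_\bk$ is the first member of a pair in $\mathcal{O}$. Restricting to decoupled rows, we see that $F_\mathcal{O}$ carries a content whose first copy has $M$ distinct letters.

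Among such contents, choose one with the largest total number of distinct letters. We may take its letters in $\cP$. Let $(w_1,w_2)$ be a word with this content whose statistic is contained in $F_\mathcal{O}$. By Lemma \ref{lem:split}, each letter determines its neighbours, in both copies together. So either $w_1$ and $w_2$ share no letter, or $w_2$ is a translate of $w_1$.

In the second case the total momenta along the rows agree, so $\bk=\bk'$. For the diagonal orbit, $F_\mathcal{O}$ is a rescaling of $\chi_\bk$, and hence it contains the statistic of $(w_1,w_1)$. By Proposition \ref{prop:limit}(b), no other orbit does. Thus every non-diagonal orbit falls under the first case. By Proposition \ref{prop:aperiodic} and the observation above, all these orbits contain the statistic of one fixed injective word. By Proposition \ref{prop:limit}(b), there is only one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
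There are countably many $L$, so we may fix one. We use the classical description of linear relations between roots by permutation modules \cite{girstmair}. The permutation module on the roots of $\chi_\bk$ is $\mathbb{C}\oplus U_\bk$, where $U_\bk$ consists of the vectors with sum zero. By Theorem \ref{thm:galois}, the $U_\bk$ are irreducible, nontrivial and pairwise non-isomorphic.

The complex vectors $\xi$ with $\sum\xi_{\bk,j}\lambda_{\bk,j}\equiv0$ form a submodule. It cannot contain any $U_\bk$, because the roots of $\chi_\bk$ are distinct. So it lies in the sum of the trivial summands. Now let $\xi$ be rational and not constant on some sector. The product of $\sum\xi_{\bk,j}\lambda_{\bk,j}$ over all reorderings of the eigenvalues within the sectors is then a nonzero polynomial in $h$. Its real zero set has measure zero, and there are countably many $\xi$. This proves (i).

A resonance of order $q$ gives a nonzero integer vector $\xi$ with sum zero, whose positive entries add up to at most $q$. By (i), $\xi\geq1$ on a whole sector, so $q\geq\dim\cH_\bk$ for some $\bk$. Since $|{\rm tr}\,T_v|\leq2^{L^D/2}$ for $v\neq0$, we have $\dim\cH_\bk\geq2^{L^D}/(2L^D)$. This proves (ii).

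For (iii), let $P_j$ be the eigenprojections of $H$ in $\cH_\bk$. By $2$-transitivity, the algebraic functions ${\rm tr}(P_jH'P_{j'}H')$, $j\neq j'$, either all vanish identically or none does. In the first case all Hamiltonians \eqref{eq:H} would commute on $\cH_\bk$, and $\chi_\bk$ would split into linear factors. So, for almost every $(H,H')$, the operator $H'$ couples every two eigenvectors of $H$ in the same sector.

We conclude as in \cite{altafini}. By (ii), all the gaps of $H$ are distinct. Hence a polynomial in ${\rm ad}_{\ii H}^2$ isolates the component of $\ii H'$ on any given pair of eigenvectors. This component and its bracket with $\ii H$ generate $\mathfrak{su}(2)$ on that pair, and these subalgebras generate $\bigoplus_\bk\mathfrak{su}(\cH_\bk)$.
\end{proof}

\end{document}
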